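\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Graded Posets with Bounded Flag $h$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley showed that the flag $h$-vector $\beta_P$ of a graded poset $P$ is bounded by $1$ in absolute value as soon as this holds on one-element sets of ranks. We extend this result to every bound $m$. There is a least integer $K(m)$, independent of $P$, such that $|\beta_P(S)|\le m$ for all $S$ as soon as this holds for $\#S\le K(m)$. The order of magnitude of $K(m)$ is exactly $m\log m$. More generally, the graded posets whose flag $h$-vector takes its values in a given finite set are characterized by finitely many forbidden rank-selected subposets, and they have a rational generating function.
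\end{abstract}

\section{Introduction.}

Let $P$ be a finite graded poset of rank $n+1$ with $\hat0$ and $\hat1$ and with rank function $\rho$. All graded posets below are of this kind. For $S\subseteq[n]=\{1,\dots,n\}$, let $\alpha_P(S)$ count the chains of $P$ whose set of ranks is $S$. The \emph{flag $h$-vector} of $P$ is given by
\[ \beta_P(S)=\sum_{T\subseteq S}(-1)^{\#(S-T)}\alpha_P(T), \qquad\text{so that}\qquad \alpha_P(S)=\sum_{T\subseteq S}\beta_P(T). \]
Stanley \cite[\S4]{st} proved that $\beta_P$ takes only the values $0,\pm1$ if and only if no rank of $P$ has more than two elements. He also found the generating function for these posets, which is rational. Since $P$ has $\beta_P(\{i\})+1$ elements of rank $i$, his theorem says that the inequality $|\beta_P(S)|\le1$ need only be checked for $\#S=1$.

For larger bounds the sizes of the ranks are not enough. If $P-\{\hat0,\hat1\}$ is a disjoint union of three $n$-element chains, then $|\beta_P(S)|=2$ for all $S\ne\emptyset$. If it is an ordinal sum of $n$ three-element antichains, then the ranks have the same sizes, but $\beta_P(S)=2^{\#S}$. We therefore define $K(m)$ to be the least integer $K$, if there is one, such that for every graded poset $P$,
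\[ |\beta_P(S)|\le m\ \text{ whenever }\#S\le K \quad\Longrightarrow\quad |\beta_P(S)|\le m\ \text{ for all }S. \]
Stanley's theorem is the statement $K(1)=1$. Our main result is that $K(m)$ exists for every $m\ge1$ and that
\begin{equation}\label{eq:main}
 (2-o(1))\,m\log m\ \le\ K(m)\ \le\ O(m\log m)\qquad(m\to\infty).
\end{equation}
Logarithms are to the base $2$. The upper bound is a special case of Theorem~\ref{thm:upper}, which treats an arbitrary finite set of allowed values. The lower bound is Theorem~\ref{thm:lower}. In Theorem~\ref{thm:rat} we deduce that the generating function is rational for every finite set of allowed values.

Up to sign, $\beta_P(S)$ is the M\"obius function of a rank-selected subposet. Ziegler \cite{zie} determined the largest absolute value of the M\"obius function of a poset with a given number of elements, including the graded case; see also Kozlov \cite{koz}. Billera and Hetyei \cite{bh} found all homogeneous linear inequalities satisfied by the numbers $\alpha_P(S)$. We know of no earlier result showing that $K(m)$ exists for any $m\ge2$.

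The upper bound is proved by regarding $\beta_P$ as a function on the Boolean cube. We cut $P$ into $O(\log m)$ layers, within each of which Stanley's theorem applies to every interval. This expresses $\beta_P$ as a combination of products of a very restricted kind. Section~\ref{sec:cube}, which does not mention posets, shows that a bounded integer-valued combination of such products has few Fourier coefficients on a large subcube.

\section{Tame functions on the cube.}\label{sec:cube}

Let $X$ be a finite set and $k$ a positive integer. We consider real functions of $z=(z_i)_{i\in X}\in\{0,1\}^X$. A \emph{simple product} is a function
\[ \tau(z)=\prod_{i\in X}\tau_i(z_i),\qquad \tau_i\in\{1,\ 1-2z_i,\ z_i\}. \]
Put $Q(\tau)=\{i:\tau_i=z_i\}$. The \emph{trace} of $\tau$ on $W\subseteq X$ is $\tau^W=\prod_{i\in W}\tau_i$. A family $\cT$ of simple products is \emph{$k$-tame} if it has at most $L(\#W)$ distinct traces on each $W\subseteq X$, where
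\[ L(d)=(2+d/k)^k. \]
A function is \emph{$k$-tame} if it lies in the real span of a $k$-tame family. We will use that
\begin{equation}\label{eq:L}
 L(d)<2^{d/6}\qquad\text{for } d\ge32k.
\end{equation}

Write $f_{W,y}$ for the \emph{restriction} of $f$ to $\{0,1\}^W$ obtained by giving the other variables the values $y\in\{0,1\}^{X-W}$, and write $f_W=f_{W,0}$. Each $\tau_{W,y}$ is $0$ or $\pm\tau^W$. Hence the restrictions to $W$ of a $k$-tame function are $k$-tame, and they all lie in the span of one set of at most $L(\#W)$ simple products.

Every $f$ has a unique Fourier expansion $f=\sum_{T\subseteq X}\hat f(T)\psi_T$, where $\psi_T=\prod_{i\in T}(1-2z_i)$. Its \emph{spectrum} is $\cS(f)=\{T:\hat f(T)\ne0\}$. Put $s(f)=\log\#\cS(f)$, with $s(0)=0$. For $R\subseteq W$ we have
\begin{equation}\label{eq:restr}
 \widehat{f_{W,y}}(R)=\sum_{T\cap W=R}\hat f(T)\,\psi_{T-W}(y),
\end{equation}
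so restriction does not increase $s$. A function on $\{0,1\}^W$ is \emph{full} if every subset of $W$ belongs to its spectrum.

Our goal is Theorem~\ref{thm:sparse}. We begin with three elementary lemmas, the second of which is a standard halving argument.

\begin{lemma}\label{lem:ann}
Given fewer than $(3/2)^d$ simple products in $d$ variables, there is a function $\varphi:\{0,1\}^d\to\{0,\pm1\}$ with $\varphi(0)=1$ such that $\sum_z\varphi(z)\tau(z)=0$ for each of the given products $\tau$.
\end{lemma}

\begin{proof}
Let $\varphi(z)=\prod_i\varphi_i(z_i)$, where the pairs $(\varphi_i(0),\varphi_i(1))$ are chosen independently and uniformly from $(1,-1)$, $(1,1)$, $(1,0)$. These three choices are orthogonal to $1$, $1-2z_i$, $z_i$, respectively. Thus a given $\tau$ fails to be orthogonal to $\varphi$ with probability $(2/3)^d$, and some choice works for all of them.
\end{proof}

\begin{lemma}\label{lem:iso}
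Let $\cF$ be a nonempty family of subsets of $X$. There are $T\in\cF$ and $W\subseteq X$ with $\#W\le\log\#\cF$ such that $T'\cap W\ne T\cap W$ for every other $T'\in\cF$.
\end{lemma}

\begin{proof}
While more than one set remains, add to $W$ an element that lies in some but not all of them. It splits them into two classes. Keep a class that is no larger than the other.
\end{proof}

The next proof combines Parseval's identity with the denominators of the Fourier coefficients, as in Nisan and Szegedy \cite{ns}. The relation between these denominators and the size of the spectrum is due to Gopalan et al.\ \cite{gop}.

\begin{lemma}\label{lem:full}
Let $g$ be integer-valued, with $|g|\le2^k$ and $s(g)>2k$. Then $g_W$ is full for some $W$ with $\#W\ge\frac12s(g)-k$.
\end{lemma}

\begin{proof}
Let $j\ge0$ be least such that all the numbers $2^j\hat g(T)$ are integers. Parseval's identity gives $4^{-j}\#\cS(g)\le4^k$, so $j\ge\frac12s(g)-k>0$. By \eqref{eq:restr}, every $2^j\widehat{g_W}(T)$ is an integer. Choose $W$ minimal such that
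\[ \cF=\{T\subseteq W: 2^j\widehat{g_W}(T)\text{ is odd}\} \]
is nonempty. Lemma~\ref{lem:iso} gives $W'\subseteq W$ with $\#W'\le\log\#\cF$, and by \eqref{eq:restr} some $2^j\widehat{g_{W'}}(R)$ is odd. Hence $W'=W$. It follows that $\#\cF=2^{\#W}$, so $g_W$ is full. Finally $j\le\#W$, since all the numbers $2^{\#W}\widehat{g_W}(T)$ are integers.
\end{proof}

In the next four lemmas $f$ is an integer-valued function in the span of a $k$-tame family $\cT$, and
\[ |f|\le2^k,\qquad s(f)=D=\lambda k,\qquad\lambda\ge2. \]
``Large $\lambda$'' means that $\lambda$ exceeds an absolute constant, and the constants implied by $O(\cdot)$ are absolute. With $\triangle$ denoting symmetric difference, put
\[ \cD=\{T\triangle T':T,T'\in\cS(f)\},\qquad p(V)=\log\#\{T\cap V:T\in\cS(f)\}. \]
Note that
\begin{equation}\label{eq:diff}
 \#\{I\cap V:I\in\cD\}\le4^{p(V)}.
\end{equation}

\begin{lemma}\label{lem:diff}
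If $\#W=d\ge32k$ and some restriction $f_{W,y}$ is full, then $W$ contains a set $I\in\cD$ with $\#I\ge d/4$.
\end{lemma}

\begin{proof}
Write $f=\sum_{R\subseteq X-W}\psi_R\,g_R$, where each $g_R$ depends only on the variables in $W$. By Fourier inversion, the $g_R$ span the same space as the restrictions of $f$ to $W$. This space has dimension at most $L(d)$, so $f_{W,y}$ is a combination of at most $L(d)$ of the $g_R$. By \eqref{eq:L}, one of them satisfies $\#\cS(g_R)>2^{5d/6}$.

The number of subsets of $W$ of size less than $d/4$ is at most $2^{H(1/4)d}<2^{5d/6}$, where $H$ is the binary entropy function. Hence there are $T,T'\in\cS(g_R)$ with $\#(T\triangle T')\ge d/4$. Both $T\cup R$ and $T'\cup R$ lie in $\cS(f)$, so we may take $I=T\triangle T'$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $E=4k\log^2(2+\lambda)$. For every $V\subseteq X$ there is a $y$ such that $s(f_{V,y})\ge p(V)-E$.
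\end{lemma}

\begin{proof}
Choose the coordinates of $y\in\{0,1\}^{X-V}$ independently, each being $0$ with probability $1/\lambda$. Fix a set $R$ of the form $T\cap V$ with $T\in\cS(f)$, and let $g(y)=\widehat{f_{V,y}}(R)$. It suffices to show that $g(y)\ne0$ with probability at least $2^{-E}$, for then the expected size of $\cS(f_{V,y})$ is at least $2^{p(V)-E}$.

By \eqref{eq:restr}, $g$ is not identically zero and $s(g)\le D$. Also $g$ is a combination of the traces $\tau^{X-V}$, $\tau\in\cT$, so it is $k$-tame. Apply Lemma~\ref{lem:iso} to $\cS(g)$. By \eqref{eq:restr} we obtain $W\subseteq X-V$ with $\#W\le D$ such that no restriction of $g$ to $W$ is identically zero.

Condition on the coordinates of $y$ outside $W$, and let $h$ be the resulting restriction. Among the points at which $h\ne0$, choose one whose set $Y$ of zero coordinates is minimal. Setting the variables in $W-Y$ equal to $1$ gives a function on $\{0,1\}^Y$ that is nonzero at the origin and nowhere else. This function is a combination of at most $L(D)$ simple products. Lemma~\ref{lem:ann} therefore gives $(3/2)^{\#Y}\le L(D)$, whence $\#Y\le2k\log(2+\lambda)$. The chosen point has probability at least
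\[ \lambda^{-\#Y}(1-1/\lambda)^{\lambda k}\ge\lambda^{-\#Y}4^{-k}\ge2^{-E}.\qedhere \]
\end{proof}

A \emph{$\theta$-random} subset of a set contains each element independently with probability $\theta$.

\begin{lemma}\label{lem:rand}
For large $\lambda$ there is a $\theta\ge\lambda^{-1/2}$ such that a $\theta$-random subset $V$ of $X$ satisfies $\EE\,p(V)\le3\lambda^{63/64}k$.
\end{lemma}

\begin{proof}
For any $V\subseteq X$, let $a(V)$ be the largest size of a member of $\cD$ contained in $V$. Take $y$ as in Lemma~\ref{lem:proj}, and put $s=s(f_{V,y})$. If $s\ge66k$, then Lemma~\ref{lem:full} applied to $f_{V,y}$ gives $W\subseteq V$ with $\#W\ge s/2-k\ge32k$ on which some restriction of $f$ is full. Lemma~\ref{lem:diff} then gives $s\le8a(V)+2k$. Thus in all cases
\begin{equation}\label{eq:pa}
 p(V)\le8a(V)+E+66k.
\end{equation}

Let $V_0=X$, and let $V_{j+1}$ be a $2^{-32}$-random subset of $V_j$. Condition on $V_j$. By \eqref{eq:diff}, at most $4^{p(V_j)}$ members of $\cD$ lie in $V_j$, so $a(V_{j+1})\ge t$ with probability at most $2^{2p(V_j)-32t}$. Summing over $t\ge1$, the conditional expectation of $a(V_{j+1})$ is at most $p(V_j)/16+2$. Now \eqref{eq:pa} gives
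\[ \EE\,p(V_{j+1})\le\tfrac12\,\EE\,p(V_j)+E+82k, \]
and so $\EE\,p(V_j)\le2^{-j}\lambda k+2E+164k$. Take $j=\lfloor(\log\lambda)/64\rfloor$ and $\theta=2^{-32j}$. Then $\theta\ge\lambda^{-1/2}$ and $2^{-j}\le2\lambda^{-1/64}$, and the lemma follows.
\end{proof}

We can now halve $s(f)$ while losing only a small fraction of the variables. The sampling argument is modeled on those used for $\varepsilon$-nets and packings by Haussler and Welzl \cite{hw} and Haussler \cite{hau}.

\begin{lemma}\label{lem:halve}
For large $\lambda$ there is a set $U\subseteq X$ such that
\[ \#U\ge(1-2\lambda^{-1/128})\,\#X\qquad\text{and}\qquad s(f_U)\le D/2. \]
\end{lemma}

\begin{proof}
Let $\cW$ be the family of sets $W$ such that $\#W\ge D/5$ and $f_W$ is full. Each of them has $\#W\le D$. By Lemma~\ref{lem:full}, $\cW$ is nonempty, and any $U$ with $s(f_U)>D/2$ contains a member of $\cW$. It therefore suffices to find a set $Z$ with $\#Z\le2\lambda^{-1/128}\#X$ that meets every member of $\cW$, and to take $U=X-Z$.

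We first show that $\cW$ has few intersections with any small set. Let $W\in\cW$. The function $f_W$ is a combination of at most $L(D)$ traces $\tau^W$, where $\tau\in\cT$ and $Q(\tau)\subseteq W$. Such a trace has a spectrum of size $2^{\#Q(\tau)}$. As $f_W$ is full, one of these $\tau$ satisfies $\#(W-Q(\tau))\le\ell$, where $\ell=\lceil\log L(D)\rceil\ge k$.

Now let $\#I\le D$. Then $W\cap I$ consists of $Q(\tau)\cap I$, which is determined by $\tau^I$, and at most $\ell$ further elements of $I$. Recall that
\begin{equation}\label{eq:binom}
 \sum_{i\le j}\binom di\le\binom{d+j}j\le\bigl(e(1+d/j)\bigr)^j.
\end{equation}
Hence
\begin{equation}\label{eq:N}
 \#\{W\cap I:W\in\cW\}\le N:=L(D)\bigl(e(1+\lambda)\bigr)^{\ell}=2^{O(k\log^2\lambda)}.
\end{equation}

For each $W\in\cW$, use Lemma~\ref{lem:diff} to choose $I(W)\in\cD$ with $I(W)\subseteq W$ and $\#I(W)\ge D/20$. Select $W_1,W_2,\dots\in\cW$ in turn, writing $I_i=I(W_i)$, so that $W_j$ contains less than half of $I_i$ for every $i<j$. Continue as long as possible. No set is selected twice, so the process ends with some $W_t$. At that point every $W\in\cW$ contains at least half of some $I_i$.

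To bound $t$, let $V$ be as in Lemma~\ref{lem:rand}. Call $i$ \emph{good} if $V$ meets every set $I_i-W$, $W\in\cW$, that has at least $D/40$ elements. By \eqref{eq:N}, a given $i$ fails to be good with probability at most $N\exp(-\lambda^{1/2}k/40)$, which is at most $1/8$ for large $\lambda$. By Markov's inequality there is a $V$ for which at least $t/2$ indices are good and $p(V)\le6\lambda^{63/64}k$.

If $i$ is good and $j>i$, then $V$ meets $I_i-W_j$, so $I_i\cap V\ne I_j\cap V$. Thus the sets $I_i\cap V$ with $i$ good are distinct, and \eqref{eq:diff} gives
\[ \log t\le1+12\lambda^{63/64}k. \]

Finally let $Z$ be a $\lambda^{-1/128}$-random subset of $X$. There are at most $tN$ sets of the form $W\cap I_i$. The probability that $Z$ misses one having at least $D/40$ elements is at most $tN\exp(-\lambda^{127/128}k/40)$, which is less than $1/2$ for large $\lambda$. Also $\#Z\le2\lambda^{-1/128}\#X$ with probability at least $1/2$. Since every $W\in\cW$ contains a set $W\cap I_i$ with at least $D/40$ elements, the required $Z$ exists.
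\end{proof}

\begin{thm}\label{thm:sparse}
There is an absolute constant $c$ with the following property. If $f$ is an integer-valued $k$-tame function on $\{0,1\}^X$ with $|f|\le2^k$, then $s(f_U)\le ck$ for some $U\subseteq X$ with $\#U\ge\frac12\#X$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:halve} repeatedly, as long as $\lambda\ge c$. The hypotheses are inherited by restrictions, and each value of $\lambda$ is at most half of the preceding one. The total fraction of variables lost is therefore at most $\sum_{i\ge0}2(2^ic)^{-1/128}$. This is at most $1/2$ when $c$ is large enough.
\end{proof}

The last step in the proof of the following corollary is an argument of Gur and Tamuz \cite{gt}.

\begin{cor}\label{cor:origin}
Let $A$ be a nonempty set of integers of absolute value at most $2^k$. Let $f$ be an integer-valued $k$-tame function on $\{0,1\}^X$ such that $f(0)\notin A$, while $f(z)\in A$ for all $z\ne0$. Then $\#X=O(k\cdot\#A)$.
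\end{cor}

\begin{proof}
We may assume that $X$ has a subset $W$ of size $32k$. By \eqref{eq:L}, Lemma~\ref{lem:ann} applies to the traces on $W$. It gives $f(0)=-\sum_{z\ne0}\varphi(z)f_W(z)$, so $|f|\le2^{33k}$ everywhere. A $k$-tame function is also $33k$-tame. Theorem~\ref{thm:sparse} thus gives $U$ with $\#U\ge\frac12\#X$ and $s(f_U)\le33ck$.

The function $\prod_{a\in A}(f_U-a)$ is nonzero at the origin and nowhere else, so it is full. Since $\psi_T\psi_{T'}=\psi_{T\triangle T'}$, its spectrum has at most $(2^{33ck}+1)^{\#A}$ elements. Hence $\#U\le(33ck+1)\#A$.
\end{proof}

\section{Flag $h$-vectors with prescribed values.}

For a finite poset $R$, put $\chi(R)=\sum_C(-1)^{\#C}$, summed over all chains $C$ of $R$, including the empty chain. If some element of $R$ is comparable with all the others, then $\chi(R)=0$. For $R\subseteq P$ and $S\subseteq[n]$, let $R_S$ be the set of elements of $R$ whose rank lies in $S$. The definition of $\beta_P$ becomes
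\begin{equation}\label{eq:chi}
 \beta_P(S)=(-1)^{\#S}\chi(P_S).
\end{equation}

Call an interval $[x,y]$ of $P$ \emph{narrow} if it has at most two elements of each rank, and \emph{wide} otherwise. Given a narrow interval, let $q(t)$ be the number of its elements of rank $t$. For ranks $t<t'$ with $q(t)=q(t')=2$, let $\nu\in\{2,3,4\}$ be the number of comparable pairs between these two ranks of the interval, and put $\omega(t,t')=3-\nu$. If $q(t)=1$ or $q(t')=1$, put $\omega(t,t')=0$. We need Stanley's theorem in the following explicit form.

\begin{lemma}\label{lem:narrow}
Let $[x,y]$ be narrow, and let $t_1<\dots<t_r$, where $r\ge1$, be the elements of $S$ strictly between $\rho(x)$ and $\rho(y)$. Then the open interval $(x,y)$ satisfies
\[ \chi\bigl((x,y)_S\bigr)=(1-q(t_1))\prod_{j=1}^{r-1}\omega(t_j,t_{j+1}). \]
Moreover, if $t<t'<t''$ and $\omega(t,t')\,\omega(t',t'')\ne0$, then $\omega(t,t'')\ne0$.
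\end{lemma}

\begin{proof}
If some $q(t_j)=1$, then both sides vanish. Otherwise use induction on $r$, the case $r=1$ being clear. Let $R$ be the part of $(x,y)_S$ below rank $t_r$. Each element $w$ of rank $t_r$ adds $-\chi(\{v\in R:v<w\})$ to $\chi(R)$. This contribution is $-\chi(R)$ if $w$ lies above both elements of rank $t_{r-1}$, and $0$ if it lies above only one. There are $\nu-2$ elements $w$ of the first kind, so the total is $(3-\nu)\chi(R)$.

For the last assertion, $\omega(t,t')\ne0$ says that both ranks have two elements and that the order relation between them is a perfect matching or is complete. A composite of two such relations is again of this form.
\end{proof}

We now connect flag $h$-vectors with Section~\ref{sec:cube}. Let $X$ be the set of even numbers in $[n]$. For $z\in\{0,1\}^X$ put
\[ S(z)=[n]-\{i\in X:z_i=1\}. \]

\begin{lemma}\label{lem:tame}
Let $m\ge1$, and let $J$ be the least integer with $(3/2)^J>m$. Suppose that $n>2J$ and that $|\beta_P(S)|\le m$ for every proper subset $S$ of $[n]$. Then the function $z\mapsto\beta_P(S(z))$ is $60J$-tame.
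\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation}\label{eq:alpha}
 \alpha_P(S)\le m2^{\#S}\qquad\text{for } \#S\le2J.
\end{equation}
For $y\in P$, let $\delta(y)$ be the largest $j$ for which there is a chain $w_0<w_1<\dots<w_j\le y$ with every $[w_{i-1},w_i]$ wide. From $J$ consecutive wide intervals we would get a set $S$ of $J$ ranks with $\alpha_P(S)\ge3^J>m2^J$. Hence $0\le\delta\le J-1$. The map $\delta$ is order-preserving, and $\delta(x)<\delta(y)$ whenever $[x,y]$ is wide. So if $x\le y$ and $\delta(x)=\delta(y)$, then $[x,y]$ is narrow and $\delta$ is constant on it.

Given a chain of $P-\{\hat0,\hat1\}$, group its elements by their value of $\delta$, and keep only the least and greatest element of each group. Call the result its \emph{skeleton}. A skeleton $\sigma$ has the form
\[ x_1\le y_1<x_2\le y_2<\dots<x_r\le y_r,\qquad \delta(x_h)=\delta(y_h)<\delta(x_{h+1}), \]
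with $0\le r\le J$. The chains with skeleton $\sigma$ are obtained by inserting an arbitrary chain of each open interval $(x_h,y_h)$. Thus $\chi(P_{S(z)})=\sum_\sigma F_\sigma(z)$, where
\[ F_\sigma(z)=(-1)^{\#\sigma}\prod_{h=1}^r\chi\bigl((x_h,y_h)_{S(z)}\bigr) \]
if $S(z)$ contains all the ranks of $\sigma$, and $F_\sigma(z)=0$ otherwise.

Fix $\sigma$. Call $i\in X$ \emph{exceptional} if it is within distance $1$ of a rank of $\sigma$. There are at most $4J$ exceptional $i$. Call $i\in X$ \emph{inner} for $h$ if $\rho(x_h)+1<i<\rho(y_h)-1$. Since $S(z)$ contains all odd ranks, Lemma~\ref{lem:narrow} shows that $F_\sigma$ is a function of the exceptional variables times a product of factors $\tau_i(z_i)$, one for each inner $i$. These factors are
\[ \tau_i(0)=\omega(i-1,i)\,\omega(i,i+1),\qquad\tau_i(1)=\omega(i-1,i+1), \]
with $\omega$ computed in $[x_h,y_h]$. Both values lie in $\{0,\pm1\}$, and $\tau_i(0)\ne0$ implies $\tau_i(1)\ne0$. Hence $\tau_i$ is a scalar multiple of $1$, $1-2z_i$ or $z_i$.

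Discard the $\sigma$ with $F_\sigma=0$, remove the scalars, and expand the function of the exceptional variables in monomials. We find that $\chi(P_{S(z)})$ lies in the span of the family $\cT$ of simple products
\[ \prod_{i\in M}z_i\prod_{i\text{ inner}}\tau_i(z_i), \]
where $\sigma$ ranges over the remaining skeletons and $M$ over the sets of exceptional variables of $\sigma$.

It remains to count the traces of $\cT$ on a $d$-element set $W\subseteq X$. For each $h$ having an inner variable in $W$, let $i_h$ and $i'_h$ be the least and the greatest such variable. The elements of $[x_h,y_h]$ of ranks $i_h-1$ and $i'_h+1$ determine its elements of all intermediate ranks. They therefore determine $\tau_i$ for $i_h\le i\le i'_h$. Consequently a trace is determined by the following data.
\begin{enumerate}
\item[(a)] The set $M\cap W$, which has at most $4J$ elements.
\item[(b)] The set of all $i_h$ and the set of all $i'_h$. These are subsets of $W$ with at most $J$ elements each.
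\item[(c)] The elements of $[x_h,y_h]$ of ranks $i_h-1$ and $i'_h+1$, for each such $h$.
\end{enumerate}
For each $h$, the elements in (c) are covered by two comparable pairs, because $[x_h,y_h]$ is narrow and graded. For different $h$ they are all comparable. So the elements in (c) form the union of two chains, both with rank set $\bigcup_h\{i_h-1,i'_h+1\}$. Once (b) is fixed, \eqref{eq:alpha} leaves at most $(m4^J)^2\le2^{6J}$ choices for (c). By \eqref{eq:binom}, the number of traces is at most
\[ \bigl(2e(1+d/J)\bigr)^{6J}\le\left(2+\frac d{60J}\right)^{60J}. \]
The last inequality holds because $2e(1+60t)\le(2+t)^{10}$ for $t\ge0$. Thus $\cT$ is $60J$-tame.

By \eqref{eq:chi}, $\beta_P(S(z))=(-1)^n\psi_X(z)\chi(P_{S(z)})$. Up to sign, multiplying a simple product by $\psi_X$ interchanges the factors $1$ and $1-2z_i$ and fixes the factors $z_i$. This does not change the number of traces, so the proof is complete.
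\end{proof}

\begin{thm}\label{thm:upper}
There is an absolute constant $C_0$ with the following property. Let $m\ge1$, let $A$ be a set of integers of absolute value at most $m$, and let $P$ be a graded poset of rank $n+1$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\beta_P(S)\in A$ for all $S\subseteq[n]$.
\item[(b)] $\beta_P(S)\in A$ for all $S\subseteq[n]$ with $\#S\le C_0\,\#A\,\log(2m)$.
\end{enumerate}
In particular, $K(m)$ exists and $K(m)\le C_0(2m+1)\log(2m)$.
\end{thm}

\begin{proof}
Both conditions fail if $A$ is empty, so assume that it is not. Suppose that (a) fails, and let $S$ be minimal under inclusion with $\beta_P(S)\notin A$. We must show that $\#S=O(\#A\log(2m))$.

The rank-selected subposet $P_S\cup\{\hat0,\hat1\}$ is graded, and its flag $h$-vector is the restriction of $\beta_P$ to the subsets of $S$. So we may assume that $S=[n]$. Let $J=O(\log(2m))$ be as in Lemma~\ref{lem:tame}. If $n\le2J$ we are done. Otherwise $f(z)=\beta_P(S(z))$ is $60J$-tame. By minimality, $f(z)\in A$ exactly when $z\ne0$. Since $m\le2^{60J}$, Corollary~\ref{cor:origin} gives $\lfloor n/2\rfloor=O(J\cdot\#A)$.
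\end{proof}

\section{Posets for which large rank sets are needed.}

We next show that the bound on $K(m)$ has the right order of magnitude. The ranks will be divided into blocks of length about $\log m$. We construct a poset for which $\chi(P_S)$, up to a constant and a small error, counts the blocks contained in $S$.

\begin{thm}\label{thm:lower}
As $m\to\infty$ we have $K(m)\ge(2-o(1))\,m\log m$.
\end{thm}

\begin{proof}
Let $d$ be the largest even integer with $2^d\le m/\log m$, and put $\Delta=2^{d+8}$. Take $m$ so large that $d\ge2$ and $\Delta\le m$. Let $n=(2m+1)d$, and divide $[n]$ into $2m+1$ \emph{blocks} of $d$ consecutive integers. Write $b(S)$ for the number of blocks contained in $S$.

For a block $B$ and $Y\subseteq B$, let $G(B,Y)$ have one element of each rank in $Y$ and two elements of each rank in $B-Y$, with $x<y$ whenever $\rho(x)<\rho(y)$. Then $\chi(G(B,Y)_S)$ equals $(-1)^{\#(S\cap B)}$ if $S\cap Y=\emptyset$, and $0$ otherwise. As $d$ is even and positive, it follows that
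\begin{equation}\label{eq:and}
 \sum_{Y\subseteq B}(-1)^{\#Y}\bigl(\chi(G(B,Y)_S)-1\bigr)=
 \begin{cases}1,&B\subseteq S,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

A \emph{tier} is a disjoint union of two chains, each having one element of every rank in $[n]$. Let $H_p$ consist of $p$ tiers, numbered $1,\dots,p$. For $x$ and $y$ in different tiers, put $x<y$ when $x$ has both the smaller tier number and the smaller rank. The number $\chi((H_p)_S)$ depends only on $j=\#S$; call it $\gamma_p(j)$. Classifying chains by their least element in the top tier gives $\gamma_{p+1}(j)=\gamma_p(j)-2\gamma_p(j-1)$ for $j\ge1$, where $\gamma_0(j)=\gamma_p(0)=1$. The values for $j=0,1,2,\dots$ are
\[ \gamma_1:\ 1,-1,-1,\dots,\qquad\gamma_2:\ 1,-3,1,1,\dots,\qquad\gamma_3:\ 1,-5,7,-1,-1,\dots. \]

For $p=1,2$, form $R_p$ from $H_{p+1}$ by adjoining $G(B,Y)$ for every block $B$ and every $Y\subseteq B$ with $(-1)^{\#Y}=(-1)^{p+1}$. Each new element lies above all elements of smaller rank in tiers $1,\dots,p$, and below all elements of larger rank in tier $p+1$. Elements of different posets $G(B,Y)$ are incomparable.

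Let $P$ be the disjoint union of $R_1$, $R_2$ and $m-\Delta$ further $n$-element chains, with $\hat0$ and $\hat1$ adjoined. Any relation of $P$ that skips a rank can be refined by an element of a tier, of a $G(B,Y)$, or of one of the further chains. So $P$ is graded of rank $n+1$.

Fix $S\ne\emptyset$. A chain of $(R_p)_S$ either lies in $H_{p+1}$ or meets exactly one $G=G(B,Y)$. The chains meeting $G$ contribute
\begin{equation}\label{eq:contrib}
 \sum_C(-1)^{\#C}\gamma_p(j^-)\,\gamma_1(j^+)
\end{equation}
to $\chi((R_p)_S)$. Here $C$ ranges over the nonempty chains of $G_S$, and $j^-$ and $j^+$ count the elements of $S$ below and above all the ranks of $C$. We have
\[ \gamma_p(j^-)=(-1)^p+u(\min C),\qquad\gamma_1(j^+)=-1+v(\max C), \]
where $|u|\le4$ and $|v|\le2$. The function $u$ vanishes except at the $p$th smallest rank in $S$, and $v$ vanishes except at the largest. So each is nonzero on at most two elements of $G$.

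The sum of $(-1)^{\#C}$ over the chains of $G_S$ with a prescribed minimum, a prescribed maximum, or both, is $0$ or $\pm1$. Hence \eqref{eq:contrib} differs from $(-1)^{\#Y}(\chi(G_S)-1)$ by at most $2\cdot4+2\cdot2+4\cdot8=44$. The two are equal unless $B$ contains the smallest, second smallest or largest element of $S$.

Each $G(B,Y)$ occurs in exactly one of $R_1$ and $R_2$. Summing and using \eqref{eq:and}, we see that $\chi(P_S)$ differs by at most $3\cdot44\cdot2^d$ from
\[ b(S)-(m-\Delta)+\gamma_2(\#S)+\gamma_3(\#S)-1. \]
Since $|\gamma_2+\gamma_3-1|\le9$ and $132\cdot2^d+9\le\Delta$, we obtain
\[ b(S)-m\ \le\ \chi(P_S)\ \le\ b(S)-m+2\Delta. \]
In particular $|\beta_P([n])|\ge m+1$. On the other hand, $\chi(P_S)\ge-m$ for every $S$, so $|\beta_P(S)|>m$ forces $b(S)>2m-2\Delta$. Therefore
\[ K(m)>(2m-2\Delta)\,d=(2-o(1))\,m\log m.\qedhere \]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove \eqref{eq:main}.

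\textsc{Note.} The constant $C_0$ given by our proof is very large. We have not determined whether $K(m)/(m\log m)$ has a limit, nor the exact value of $K(m)$ for any $m\ge2$.

\section{Enumeration.}

Fix a finite set $A$ of integers containing $1$. (The value $\beta_P(\emptyset)=1$ always occurs.) Call a graded poset \emph{$A$-valued} if its flag $h$-vector takes all its values in $A$. Such a poset has at most $w=1+\max A$ elements of each rank, and its rank-selected subposets are again $A$-valued.

\begin{cor}
There is a finite list of graded posets with the following property. A graded poset is $A$-valued if and only if it has at most $w$ elements of each rank and none of its rank-selected subposets is isomorphic to a poset on the list.
\end{cor}

\begin{proof}
Let $K$ be the bound on $\#S$ in Theorem~\ref{thm:upper}(b). List the graded posets of rank at most $K+1$ that have at most $w$ elements of each rank and are not $A$-valued.
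\end{proof}

For $A=\{0,\pm1\}$ the list may be taken to be empty, and the next theorem was proved, with an explicit formula, by Stanley \cite[\S4]{st}.

\begin{thm}\label{thm:rat}
Let $h_A(r,v)$ be the number of isomorphism classes of $A$-valued graded posets of rank $r$ with $v$ elements. Then
\[ \sum_{r\ge1}\sum_{v\ge2}h_A(r,v)\,x^ry^v \]
is a rational function of $x$ and $y$.
\end{thm}

\begin{proof}
We use two standard facts \cite{hu}: deterministic and nondeterministic finite automata accept the same languages, and these \emph{regular} languages are closed under complement and intersection.

Let $P$ have rank $r$ and at most $w$ elements of each rank, and number the elements of each rank. Record the order relation between ranks $i$ and $i+1$ by a $0/1$ matrix $M_i$. This encodes $P$ by a word $M_0M_1\cdots M_{r-1}$ over the finite alphabet of $0/1$ matrices with at most $w$ rows, at most $w$ columns, and no zero row or column. A nonempty word arises in this way exactly when consecutive matrices have compatible sizes, the first has one row, and the last has one column. These words form a regular language.

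The relation between ranks $i<j$ is the Boolean product $M_i\cdots M_{j-1}$. Let $K$ be as in the preceding proof. A finite automaton can guess a set $S$ of at most $K$ ranks as it reads the word. It stores the at most $K+1$ Boolean products into which $S$ cuts the word, and these determine $\beta_P(S)$. By Theorem~\ref{thm:upper}, the words encoding posets that are not $A$-valued therefore form a regular language.

Two words encode isomorphic posets exactly when one is obtained from the other by renumbering the elements within each rank. Order the alphabet linearly. A finite automaton can guess a renumbering one rank at a time. It remembers only the latest permutation and how the renumbered word compares lexicographically with the given word so far. Hence the words that are not lexicographically least in their isomorphism class also form a regular language.

It follows that some deterministic finite automaton accepts exactly one word for each isomorphism class of $A$-valued posets, and no other word. Give a letter with $j$ columns the weight $xy^j$. By the transfer-matrix method \cite[\S4.7]{ec1}, the total weight of the accepted words is a rational function. Multiplying by $y$, to account for $\hat0$, gives the stated series.
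\end{proof}

\end{document}
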